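# Fine domains of existence are exactly the $F_\sigma$ fine domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fine domain in $\mathbb C$ is a domain of existence for finely holomorphic functions if and only if it is a Euclidean $F_\sigma$ set. This answers a question of Fuglede, Groot and Wiegerinck. The non-continuable function can be taken to be a Borel series $\sum c_k/(z-p_k)$ with poles on the fine boundary and $0\le c_k\le\gamma_k$, for any prescribed sequence with $\sum 1/\log(1/\gamma_k)=\infty$. This condition on $(\gamma_k)$ is sharp.

## 1. Introduction

Topological terms refer to the Euclidean topology unless qualified by "fine". A *fine domain* is a non-empty, finely open, finely connected subset of $\mathbb C$. We write $\partial_f$ for the fine boundary, $B(p,r)$ for an open disc and $C(p,r)$ for its boundary circle. A function on a finely open set is *finely holomorphic* if every point has a compact fine neighbourhood on which the function is a uniform limit of rational functions with poles off that neighbourhood.

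Following [FGW], a fine domain $U$ is a *fine domain of existence* if it carries a finely holomorphic function $f$ with the following property: for every fine domain $V$ meeting $\partial_fU$ and every fine component $\Omega$ of $U\cap V$, the restriction $f|_\Omega$ has no finely holomorphic extension to $V$.

### Previous results

Pyrih [P] showed that the unit disc is a fine domain of existence. The best general results known to me are those of Fuglede, Groot and Wiegerinck. They proved [FGW, Theorems 2.9 and 2.11] that a fine domain $U$ is a fine domain of existence in each of the following cases:

- $U$ is both an $F_\sigma$ and a $G_\delta$;
- $U$ is regular;
- the set of irregular fine boundary points of $U$ is both an $F_\sigma$ and a $G_\delta$.

They also proved [FGW, Theorem 3.4] that $U$ is not a fine domain of existence if its complement contains a non-empty polar set $E$ that is meagre in $\overline E$ and satisfies $\overline E\setminus E\subset U$. They asked whether every $F_\sigma$ fine domain is a fine domain of existence [FGW, Question 3.6].

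### New results

**Theorem A.** *For a fine domain $U\subset\mathbb C$ the following are equivalent.*

1. *$U$ is a fine domain of existence.*
2. *Some finely holomorphic function on $U$ has no finely holomorphic extension to a strictly larger fine domain.*
3. *$U$ is an $F_\sigma$ set.*

We prove the main implication (3)⇒(1) in a stronger form. Call a finely holomorphic function $f$ on a finely open set $U$ *non-continuable* if the following holds: whenever $g$ is finely holomorphic on a fine domain $V$ and $g=f$ on a non-empty finely open subset of $U\cap V$, we have $V\subset U$. A series of functions *converges finely normally* on $U$ if each point of $U$ has a fine neighbourhood on which the sup norms of the terms are summable.

**Theorem B.** *Let $(\gamma_k)_{k\ge1}$ be a sequence in $(0,1)$.*

*(a) Suppose that $\sum_k1/\log(1/\gamma_k)=\infty$. Let $U$ be a finely open $F_\sigma$ set with $\emptyset\ne U\ne\mathbb C$. Then there are points $p_k\in\partial_fU$, not necessarily distinct, and numbers $0\le c_k\le\gamma_k$ such that*
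$$f(z)=\sum_{k}\frac{c_k}{z-p_k}\tag{1}$$
*converges finely normally on $U$ and is non-continuable.*

*(b) Suppose that $\sum_k1/\log(1/\gamma_k)<\infty$. Then every series (1) with $|c_k|\le\gamma_k$ converges finely normally outside a polar set. Consequently the conclusion of (a) fails for every $U$ with non-polar complement.*

For example, $\gamma_k=1/(k+1)!$ is allowed in (a).

**Corollary C.** *Let $P\subset\mathbb C$ be polar. There is a finely holomorphic function on $\mathbb C\setminus P$ with a non-removable singularity at every point of $P$ if and only if $P$ is a $G_\delta$ set.*

For instance, let $P$ be a polar $G_\delta$ set containing $\mathbb Q+i\mathbb Q$. By Baire's theorem $P$ is not an $F_\sigma$, so none of the positive results of [FGW] applies to $\mathbb C\setminus P$. By Theorem A it is a fine domain of existence.

### Method and credits

The construction in [FGW] treats the complement of $U$ one compact set at a time, and so does not reach general polar $G_\delta$ sets. Our main tool is a Vitali-type selection of discs in which covering is replaced by largeness of a potential (Section 4). Wiener's criterion then detects the singularities, and positivity of the residues prevents cancellation.

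Several ingredients come from earlier work.

- The implication (2)⇒(3) is a short consequence of the envelope argument in [FGW, Proposition 3.1].
- Corollary C is an analogue of the Deny–Choquet theorem on the infinity sets of potentials [C, HN]. The localisation in Step 1 of Section 5 is modelled on the proofs of that theorem.
- Controlling all continuations of a function by very rapid rational approximation, as in Step 3, is an idea of Gonchar [G].
- Convergence conditions like the one in Theorem B(b) are well known; see [MS, §2.2] and [W, Lemma 4.2]. Part (b) is included to show that (a) is sharp.

## 2. Known facts

**(F1)** Polar sets are finely closed and have empty fine interior. Each polar set lies in a polar $G_\delta$ set, and each bounded polar set has open neighbourhoods of arbitrarily small capacity. The finely isolated points of any set form a polar set. Every finely closed set is the union of an $F_\sigma$ set and a polar set. See [AG, Chapters 5 and 7, in particular Theorem 7.3.11].

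**(F2)** Every fine neighbourhood of $a$ contains a set $\{z\in B(a,r):h(z)>0\}$, where $h\le1$ is subharmonic on $B(a,r)$ and $h(a)=1/2$. Every compact subset of a finely open set $U$ lies in the fine interior of a compact subset of $U$ (the Lusin–Menchov property). See [FGW, §1 and Lemma 2.3].

**(F3)** The fine topology is locally connected, and $\mathbb C$ is a fine domain. Removing a polar set from a fine domain leaves a fine domain [F72, Theorem 12.2].

**(F4)** A finely holomorphic function on a fine domain that vanishes on a non-empty finely open set vanishes identically [F81]. A bounded finely holomorphic function on a punctured fine neighbourhood of $a$ extends finely holomorphically to $a$ [FGW, Theorem 1.9]. If $h$ is finely holomorphic, then $\log|h|$ is finely hypoharmonic [F76].

**(F5)** On a bounded fine domain, the finely lower semicontinuous regularisation of an infimum of non-negative finely hyperharmonic functions is finely hyperharmonic. A non-negative finely hyperharmonic function there is either identically zero or everywhere positive. See [F72, §§11–12].

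Write $\operatorname{cap}$ for logarithmic capacity, and put
$$\alpha(r)=\frac1{\log(1/r)}\quad(0<r<1),\qquad\alpha(0)=0.$$
For a Borel set $A$ of diameter less than $1$, put $\operatorname{Cap}A=\alpha(\operatorname{cap}A)$. Let
$$I(\mu,\nu)=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\nu(w).$$
We use the following facts from [R, Chapters 3 and 5].

**(C1)** A finite positive measure $\nu\neq0$ with compact support in $A$ satisfies $I(\nu,\nu)\ge\|\nu\|^2/\operatorname{Cap}A$. The equilibrium measure $\sigma$ of a non-polar compact set $T$ satisfies $\int\log\frac1{|z-w|}\,d\sigma(w)\le\log(1/\operatorname{cap}T)$ for all $z$.

**(C2)** A $1$-Lipschitz map does not increase the logarithmic capacity of a compact set. A compact subset of $\mathbb R$ of length $\ell$ has logarithmic capacity at least $\ell/4$.

**(C3)** If $W$ is a compact fine neighbourhood of $a$, then
$$\int_0^{1/10}\operatorname{Cap}\big(B(a,\rho)\setminus W\big)\,\frac{d\rho}\rho<\infty.$$

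Fact (C3) is a form of Wiener's criterion. Indeed, put $A_n=\{z\notin W:e^{-n}<|z-a|\le e^{1-n}\}$. Then $\sum_{n\ge3}n\operatorname{Cap}A_n<\infty$ by [R, Theorem 5.4.1]. By [R, Theorem 5.1.4],
$$\operatorname{Cap}\big(B(a,\rho)\setminus W\big)\le\sum_{n>\log(1/\rho)}\operatorname{Cap}A_n,$$
and integration gives (C3).

We also need a version of the two-constants theorem.

**Lemma 1.** *Let $w_n$ be finely hypoharmonic functions on a fine domain $V$ that are finely locally uniformly bounded above. If $w_n\to-\infty$ uniformly on some non-empty finely open set, then $w_n\to-\infty$ uniformly on a fine neighbourhood of each point of $V$.*

*Proof.* The set $Z$ of points having such a neighbourhood is non-empty and finely open. Let $a\in V$ lie in its fine closure. Choose a bounded fine domain $V_0$ with $a\in V_0\subset V$ on which all $w_n\le M$.

Since $V_0$ meets $Z$, there are a non-empty finely open set $\omega\subset V_0$ and positive numbers $m_n\to\infty$ such that $w_n\le M-m_n$ on $\omega$ for $n\ge n_0$. Let $s$ be the finely lower semicontinuous regularisation of $\inf_{n\ge n_0}(M-w_n)/m_n$ on $V_0$. Then $s\ge1$ on $\omega$, so $s(a)>0$ by (F5).

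Thus $s>\theta$ on a fine neighbourhood of $a$, for some $\theta>0$. There $w_n\le M-\theta m_n$ for $n\ge n_0$. Hence $a\in Z$, and $Z=V$ by fine connectedness. ∎

## 3. Every function extends to an $F_\sigma$ set

**Proposition 2.** *Let $f$ be finely holomorphic on a finely open set $U$. Then $f$ extends finely holomorphically to a finely open $F_\sigma$ set $\widetilde U\supset U$ such that $\widetilde U\setminus U$ is polar.*

*Proof.* For $j\ge1$, let $X_j$ be the set of $x\in U$ for which there is a subharmonic function $h\le1$ on $B(x,2/j)$ with
$$h(x)=1/2,\qquad\{h>0\}\subset\{z\in U:|f(z)|\le j\}.$$
By (F2) and the fine continuity of $f$, we have $U=\bigcup_jX_j$. Put $\widetilde U=\bigcup_j\overline{X_j}$.

Let $a\in\overline{X_j}\setminus U$. Choose $x_n\in X_j\cap B(a,1/j)$ tending to $a$, with corresponding functions $h_n$. On $B(a,1/j)$ put $h=\sup_nh_n$, and let $h^*$ be its upper semicontinuous regularisation. Then $h^*$ is subharmonic and $h^*(a)\ge1/2$. By Cartan's theorem, $h^*=h$ outside a polar set $N$.

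Therefore $\{h^*>0\}\setminus(N\setminus\{a\})$ is a fine neighbourhood of $a$. Each of its points $z\ne a$ satisfies $h_n(z)>0$ for some $n$, so $z\in U$ and $|f(z)|\le j$. It follows that $U\cup\{a\}$ is finely open, and $f$ extends to this set by (F4).

These extensions together give an extension of $f$ to the finely open set $\widetilde U$. Every point of $\widetilde U\setminus U$ is finely isolated in $\mathbb C\setminus U$, so $\widetilde U\setminus U$ is polar by (F1). ∎

## 4. Packings of discs

We denote the closed disc with centre $p$ and radius $r\in(0,1)$ by $(p,r)$. Given a sequence of discs $(p_k,r_k)$, write
$$\alpha_k=\alpha(r_k),\qquad\varphi_k(z)=\alpha_k\log^+\frac1{|z-p_k|+r_k}.$$
Each $\varphi_k$ is continuous and non-negative, and $\varphi_k(p_k)=1$.

**Definition.** A *packing* is an empty, finite or infinite sequence $\mathcal B=((p_k,r_k))_k$ of discs, all contained in one open disc of radius $1/10$, such that
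$$\sum_{j<k}\varphi_j(p_k)\le1\quad\text{for every }k.\tag{2}$$
Its *mass* is $m(\mathcal B)=\sum_k\alpha_k$, and its *potential* is $u_{\mathcal B}=\sum_k\varphi_k$.

The discs need not be disjoint or distinct. Every subsequence of a packing is a packing. Condition (2) makes capacity almost additive over the discs.

**Lemma 3.** *Let $\mathcal B$ be a packing and $A$ a Borel set of diameter less than $1$. Suppose that each disc $(p_k,r_k)$ contains a compact set $T_k\subset A$ with $\operatorname{cap}T_k\ge r_k^2$. Then $m(\mathcal B)\le12\operatorname{Cap}A$.*

*Proof.* Let $\sigma_k$ be the equilibrium probability measure of $T_k$. Fix $j\le k$ and put
$$d=|p_j-p_k|,\qquad s=\max(r_j,r_k),\qquad D=d+r_j\le1/5.$$
If $d<4s$, then $D<5s$. Applying (C1) to the measure in the larger disc gives
$$I(\sigma_j,\sigma_k)\le2\log(1/s)\le2\log(5/D)\le4\log(1/D).$$
If $d\ge4s$, then $\operatorname{dist}(T_j,T_k)\ge d/2\ge2D/5$, and again $I(\sigma_j,\sigma_k)\le4\log(1/D)$. In both cases
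$$\alpha_jI(\sigma_j,\sigma_k)\le4\varphi_j(p_k).$$
For $\nu=\sum_{k\le N}\alpha_k\sigma_k$, condition (2) now yields
$$I(\nu,\nu)\le\sum_{k\le N}\alpha_k\Big(4+8\sum_{j<k}\varphi_j(p_k)\Big)\le12\|\nu\|.$$
By (C1), $\|\nu\|\le12\operatorname{Cap}A$. Since $N$ is arbitrary, the lemma follows. ∎

The next lemma will detect singularities. The point $a$ need not lie in any of the discs.

**Lemma 4.** *Let $W$ be a compact fine neighbourhood of $a$. There is $\varepsilon>0$ such that every packing $\mathcal B$ with $m(\mathcal B)<\varepsilon$ and $u_{\mathcal B}(a)>1$ contains a disc $(p,r)$ for which the set*
$$\{t\in(0,r):C(p,t)\subset W\}$$
*has length greater than $r/2$.*

*Proof.* By (C3), choose $0<\delta\le1/10$ with
$$12\int_0^\delta\operatorname{Cap}\big(B(a,\rho)\setminus W\big)\frac{d\rho}\rho<\frac12,$$
and put $\varepsilon=1/(2\log(1/\delta))$. Suppose that $m(\mathcal B)<\varepsilon$ and that no disc of $\mathcal B$ has the stated property. We show that $u_{\mathcal B}(a)<1$.

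For each $k$, the image of the open set $B(p_k,r_k)\setminus W$ under $z\mapsto|z-p_k|$ has length at least $r_k/2$. This open set therefore has a compact subset $T_k$ whose image has length at least $2r_k/5$. By (C2),
$$\operatorname{cap}T_k\ge r_k/10\ge r_k^2.$$

Let $m(\rho)$ be the mass of the subsequence of discs with $|a-p_k|+r_k<\rho$. For $\rho\le\delta$, Lemma 3 gives $m(\rho)\le12\operatorname{Cap}(B(a,\rho)\setminus W)$. By Tonelli's theorem,
$$u_{\mathcal B}(a)=\int_0^1m(\rho)\frac{d\rho}\rho<\frac12+\varepsilon\log\frac1\delta=1.\qquad∎$$

Call a sequence $(s_k)$ in $(0,1)$ *slow* if $\sum_k\alpha(s_k)=\infty$. If $(s_k)$ is slow, then so is $(\min(s_k,\eta))_k$ for every $\eta>0$.

**Lemma 5 (selection).** *Let $O$ be an open subset of an open disc of radius $1/10$, let $X\subset O$ be arbitrary, and let $(s_k)$ be slow. There is a packing $\mathcal B$ with centres in $X$ and radii $r_k\le s_k$ such that*
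$$m(\mathcal B)\le12\operatorname{Cap}O,\qquad u_{\mathcal B}>1\ \text{on }X,\qquad u_{\mathcal B}<\infty\ \text{on all of }\mathbb C.$$
*If $X$ is compact, $\mathcal B$ can be taken finite.*

*Proof.* Put $d(x)=\operatorname{dist}(x,\mathbb C\setminus O)$. Having chosen $k-1$ discs, let
$$X_k=\Big\{x\in X:\sum_{j<k}\varphi_j(x)\le1\Big\}.$$
If $X_k=\emptyset$, stop. Otherwise choose $p_k\in X_k$ with $d(p_k)\ge\frac12\sup_{X_k}d$, and put $r_k=\min(s_k,d(p_k)/2)$.

The result is a packing of discs contained in $O$. Lemma 3, with $T_k$ the whole disc, gives the mass bound. If the process stops, the remaining assertions are clear.

Suppose it does not stop. Since $(s_k)$ is slow and the mass is finite, $\inf_kd(p_k)=0$. In particular $X$ is not compact. A point $x\in\bigcap_kX_k$ would force $d(p_k)\ge d(x)/2>0$ for all $k$. So $\bigcap_kX_k=\emptyset$, which means that $u_{\mathcal B}>1$ on $X$.

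Finally, let $z\in\mathbb C$. If $z\in\overline{X_k}$ for all $k$, then continuity of the partial sums gives $u_{\mathcal B}(z)\le1$. Otherwise $\operatorname{dist}(z,X_{k_0})=\eta>0$ for some $k_0$. The sets $X_k$ decrease, so $\varphi_k(z)\le\alpha_k\log^+(1/\eta)$ for $k\ge k_0$. Again $u_{\mathcal B}(z)<\infty$. ∎

**Lemma 6 (convergence).** *Let $(p_k,r_k)$ be any sequence of discs with $\sum\alpha_k<\infty$, and let $|c_k|\le\sqrt{r_k}$. Then $\sum|c_k|<\infty$. If $z_0$ is not one of the centres and $\sum\varphi_k(z_0)<\infty$, then $\sum c_k/(z-p_k)$ converges normally on a fine neighbourhood of $z_0$.*

*Proof.* Since $r_k^{1/4}=e^{-1/(4\alpha_k)}\le4\alpha_k$, we have $\sum|c_k|\le\sum r_k^{1/4}<\infty$.

For large $k$ we have $\varphi_k(z_0)\le1/2$, so $|z_0-p_k|+r_k\ge\sqrt{r_k}\ge2r_k$. Hence $|z_0-p_k|\ge r_k$, and
$$\alpha_k\log^+\frac1{|z_0-p_k|}\le\varphi_k(z_0)+\alpha_k\log2.$$
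We can therefore choose $k_0$ such that the function
$$v(z)=\sum_{k\ge k_0,\ |p_k-z_0|<1/2}\alpha_k\log\frac1{|z-p_k|},\qquad z\in B(z_0,1/4),$$
satisfies $v(z_0)<1/4$. Its terms are positive and superharmonic, so $\{v<1/4\}$ is a fine neighbourhood of $z_0$.

On this neighbourhood, every index occurring in $v$ satisfies $|z-p_k|>r_k^{1/4}$, and so $|c_k/(z-p_k)|\le r_k^{1/4}$. For the other indices $k\ge k_0$, the term is bounded by $4|c_k|$. The finitely many terms with $k<k_0$ are bounded near $z_0$. ∎

## 5. Proof of Theorem B(a)

### Reduction and set-up

It suffices to prove (a) with the weaker requirement $p_k\in\mathbb C\setminus U$. To see this, let $U^e$ be the complement of the fine closure of $U$. Proposition 2, applied to the zero function, gives a finely open $F_\sigma$ set $Y\supset U^e$ with $Y\setminus U^e$ polar. The set $Y\cap U$ is finely open and polar, hence empty. Thus $Y=U^e$.

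It follows that $U'=U\cup U^e=\mathbb C\setminus\partial_fU$ is a finely open $F_\sigma$ set, and $U'\ne\mathbb C$ by (F3). A fine domain that lies in $U'$ and meets $U$ is contained in $U$. So a non-continuable function on $U'$ restricts to a non-continuable function on $U$, and we may replace $U$ by $U'$.

Put $E=\mathbb C\setminus U$. This is a finely closed $G_\delta$ set. By (F1),
$$E=P\cup F,\qquad F=\bigcup_{n\ge1}F_n,$$
where $P$ is polar and $F_1\subset F_2\subset\cdots$ are compact. Replacing $P$ by the intersection of $E$ with a polar $G_\delta$ superset of $P$, we may assume that $P$ is a $G_\delta$ set.

Since $U$ is an $F_\sigma$, (F2) gives non-empty compact sets $K_1\subset K_2\subset\cdots\subset U$ whose fine interiors cover $U$.

The sequence $(\gamma_k^2)$ is slow, and it can be split into infinitely many disjoint slow subsequences. To do so, cut it into finite blocks on each of which $\sum\alpha(\gamma_k^2)\ge1$, and give each subsequence infinitely many blocks.

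We shall apply Lemma 5 countably many times, each time with a new subsequence. Each selected disc $(p,r)$ contributes the term
$$\frac{\sqrt r}{z-p}$$
to the series. Every disc thus has its own index $k$, with $c_k=\sqrt r\le\gamma_k$. For unused indices take $c_k=0$ and any $p_k\in E$. Discs are always counted with multiplicity.

### Step 1. The series attached to $P$

Write $P=\bigcap_{n\ge1}G_n$ with $G_n$ open and decreasing. Write $G_n=\bigcup_{i\ge1}\Delta_{n,i}$, where the $\Delta_{n,i}$ are closed squares of diameter less than $1/10$ that form a locally finite family in $G_n$. Put
$$\delta_{n,i}=\min\{1,\operatorname{dist}(\Delta_{n,i},\mathbb C\setminus G_n)\}>0.$$

The polar set $P\cap\Delta_{n,i}$ has open neighbourhoods of arbitrarily small capacity. Lemma 5 therefore gives a packing $\mathcal B_{n,i}$ with centres in $P\cap\Delta_{n,i}$ whose potential $u_{n,i}$ is finite everywhere and which satisfies
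$$u_{n,i}>1\ \text{on }P\cap\Delta_{n,i},\qquad m(\mathcal B_{n,i})\le\frac{2^{-n-i}}{1+\log(1/\delta_{n,i})}.\tag{3}$$

Let $z\notin P$. For all but finitely many $n$ we have $z\notin G_n$, and then $\sum_iu_{n,i}(z)\le2^{-n}$ by (3).

For each remaining $n$, some disc $B(z,\eta)$ meets only finitely many of the squares $\Delta_{n,i}$. The potentials belonging to those squares are finite at $z$. The others satisfy $u_{n,i}(z)\le2^{-n-i}\log^+(1/\eta)$. Hence
$$\sum_{n,i}u_{n,i}(z)<\infty\qquad(z\notin P).$$
The total mass of the packings is finite. By Lemma 6, the series
$$f_0(z)=\sum_{n,i}\ \sum_{(p,r)\in\mathcal B_{n,i}}\frac{\sqrt r}{z-p}$$
has summable coefficients and converges finely normally on $\mathbb C\setminus P$.

### Step 2. The series attached to $F$

We define finite families of discs $\mathcal D_n$ and numbers $\varepsilon_n,\lambda_n$ recursively, starting with $\varepsilon_1=1$.

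Suppose that $\varepsilon_n$ is given. Write $F_n$ as a finite union of compact sets, each contained in an open disc $O$ of radius at most $1/10$ with $12\operatorname{Cap}O<1/n$. Apply Lemma 5 to each piece, with the slow sequence truncated so that all radii are at most a small number $\eta$. Let $\mathcal D_n$ consist of all the resulting discs. Then:

$(*)$ For every $a\in F_n$, the family $\mathcal D_n$ contains a packing of mass less than $1/n$ whose potential at $a$ exceeds $1$.

The total mass of $\mathcal D_n$ is bounded independently of $\eta$. Moreover $\sqrt r/\alpha(r)\to0$ as $r\to0$, and $\operatorname{dist}(F_n,K_n)>0$. So we can choose $\eta$ such that
$$\sum_{(p,r)\in\mathcal D_n}\sqrt r\,\Big(1+\frac1{\operatorname{dist}(p,K_n)}\Big)\le\varepsilon_n.\tag{4}$$

Write
$$S_n(z)=\sum_{l\le n}\ \sum_{(p,r)\in\mathcal D_l}\frac{\sqrt r}{z-p}=\frac{H_n(z)}{Q_n(z)},$$
with polynomials $H_n$ and $Q_n\not\equiv0$, scaled so that $|H_n|,|Q_n|\le1$ on $B(0,n)$.

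For each $(p,r)\in\mathcal D_n$, choose a compact set $J_n(p,r)\subset(0,r)$ of length at least $r/2$ such that the circles $C(p,t)$ with $t\in J_n(p,r)$ avoid the zeros of $Q_n$. By compactness there is $\lambda_n\ge1$ such that
$$|Q_n|\ge e^{-\lambda_n}\ \text{ on }C(p,t)\quad\text{whenever }(p,r)\in\mathcal D_n,\ t\in J_n(p,r).\tag{5}$$
Complete the recursion by setting $\varepsilon_{n+1}=\frac12\min(\varepsilon_n,e^{-n\lambda_n})$.

By (4), the series $f_1=\lim S_n$ has summable coefficients and converges normally on each $K_n$. Hence it converges finely normally on $U$. Also
$$|f_1-S_n|\le\sum_{l>n}\varepsilon_l\le e^{-n\lambda_n}\quad\text{on }K_n.\tag{6}$$

### Step 3. No continuation of $f_1$ reaches $F$

**Claim.** *If $g$ is finely holomorphic on a fine domain $V$, and $g=f_1$ on a non-empty finely open set $\omega\subset U\cap V$, then $V\cap F=\emptyset$.*

After shrinking $\omega$, we may assume that it lies in some $K_{n_0}$. Put $h_n=Q_ng-H_n$. Then $|h_n|\le|g|+1$ on $V\cap B(0,n)$. So the finely hypoharmonic functions $w_n=\lambda_n^{-1}\log|h_n|$ are finely locally uniformly bounded above on $V$. By (6), $w_n\le-n$ on $\omega$ for all large $n$.

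Suppose that $a\in V\cap F$. By Lemma 1, there are a compact fine neighbourhood $W\subset V$ of $a$ and a constant $M$ such that, for all large $n$,
$$|g|\le M\quad\text{and}\quad|h_n|\le e^{-\lambda_n}\quad\text{on }W.\tag{7}$$

For all large $n$ we have $a\in F_n$. By $(*)$ and Lemma 4, there is then a disc $(p,r)\in\mathcal D_n$ for which $\{t\in(0,r):C(p,t)\subset W\}$ has length greater than $r/2$. This set must contain some $t\in J_n(p,r)$.

On $C(p,t)$, (5) and (7) give $|g-S_n|\le1$, so $|S_n|\le M+1$. All residues of $S_n$ are positive, and the residue at $p$ is at least $\sqrt r$. Therefore
$$\sqrt r\le\frac1{2\pi i}\int_{C(p,t)}S_n(z)\,dz\le(M+1)t\le(M+1)r.$$
Thus $\sqrt r\ge1/(M+1)$. But $\sqrt r\le\varepsilon_n$ by (4), and $\varepsilon_n\to0$. This contradiction proves the claim.

### Step 4. The sum $f=f_0+f_1$ is non-continuable

The function $f$ is a series (1) with $p_k\in E$, $0\le c_k\le\gamma_k$ and $\sum c_k<\infty$. It converges finely normally on $U$.

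Let $g$ be finely holomorphic on a fine domain $V$, with $g=f$ on a non-empty finely open set $\omega\subset U\cap V$. By (F3), $V\setminus P$ is a fine domain. The function $g-f_0$ is finely holomorphic there and equals $f_1$ on $\omega$. By Step 3, $V\setminus P$ does not meet $F$. Hence $V\setminus P\subset U$, and (F4) gives
$$g=f\quad\text{on }V\setminus P.$$

It remains to show that $V\cap P=\emptyset$. Suppose that $a\in V\cap P$. The set $(V\setminus P)\cup\{a\}$ is finely open, so it contains a compact fine neighbourhood $W$ of $a$ on which $|g|\le M$ for some $M>0$. Thus $W\setminus\{a\}\subset U$ and $|f|\le M$ on $W\setminus\{a\}$.

For each $n$, choose $i$ with $a\in\Delta_{n,i}$. If $n$ is large, (3) and Lemma 4 give a disc $(p,r)\in\mathcal B_{n,i}$ such that $C(p,t)\subset W\setminus\{a\}$ for all $t$ in a subset of $(0,r)$ of positive length.

Since $\sum c_k<\infty$, the function $\sum c_k/|z-p_k|$ is locally integrable with respect to area. So it is integrable over $C(p,t)$ for almost every $t$. Choose $t\in(0,r)$ with both properties. Termwise integration is then justified, and
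$$\sqrt r\le\sum_{|p_k-p|<t}c_k=\frac1{2\pi i}\int_{C(p,t)}f(z)\,dz\le Mt\le Mr.$$
Thus $r\ge M^{-2}$. On the other hand $\alpha(r)\le2^{-n}$ by (3), so $r\le e^{-2^n}$. This is impossible for large $n$.

Hence $V\subset U$, and Theorem B(a) is proved. ∎

## 6. The remaining proofs

**Proof of Theorem B(b).** Put $r_k=\gamma_k^2$, so that $\sum\alpha_k<\infty$. Consider the sum $\sum_k\alpha_k\log^+(1/|z-p_k|)$ on a disc $B(b,1/4)$. The terms with $|p_k-b|<1/2$ add up to the logarithmic potential of a finite measure with compact support, which is finite outside a polar set. The other terms have a bounded sum.

Hence $\sum\varphi_k<\infty$ outside a polar set $N\subset\mathbb C$, which we may take to contain all the $p_k$. By Lemma 6, the series (1) converges finely normally on the fine domain $\mathbb C\setminus N$.

This domain meets every non-empty finely open set $U$. So if the sum of (1) on $U$ is non-continuable, then $\mathbb C\setminus N\subset U$, and $\mathbb C\setminus U$ is polar. ∎

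**Proof of Theorem A.**

(1)⇒(2). A fine domain $V\supsetneq U$ meets $\partial_fU$, and $U$ is the only fine component of $U\cap V$. So the function given by (1) does not extend to $V$.

(2)⇒(3). Apply Proposition 2 to the function in (2). Since $\widetilde U\setminus U$ is polar, $U$ is finely dense in $\widetilde U$, and so $\widetilde U$ is a fine domain. Hence $U=\widetilde U$, which is an $F_\sigma$ set.

(3)⇒(1). The case $U=\mathbb C$ is trivial. Otherwise, let $f$ be the non-continuable function given by Theorem B(a). Let $V$ be a fine domain and $\Omega$ a fine component of $U\cap V$. By (F3), $\Omega$ is finely open. If $f|_\Omega$ extends finely holomorphically to $V$, then $V\subset U$, so $V$ does not meet $\partial_fU$. ∎

**Proof of Corollary C.** We may assume $P\ne\emptyset$. If $P$ is a $G_\delta$ set, Theorem B(a) gives a non-continuable function on $\mathbb C\setminus P$. It cannot extend to the fine domain $(\mathbb C\setminus P)\cup\{a\}$ for any $a\in P$.

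Conversely, suppose that $f$ is finely holomorphic on $U=\mathbb C\setminus P$ and has no removable singularity in $P$. Then $\widetilde U=U$ in Proposition 2, so $P$ is a $G_\delta$ set. ∎

## References

[AG] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[C] G. Choquet, Sur les $G_\delta$ de capacité nulle, *Ann. Inst. Fourier* 9 (1959), 103–109.

[F72] B. Fuglede, *Finely Harmonic Functions*, Lecture Notes in Math. 289, Springer, 1972.

[F76] B. Fuglede, Finely harmonic mappings and finely holomorphic functions, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 2 (1976), 113–127.

[F81] B. Fuglede, Sur les fonctions finement holomorphes, *Ann. Inst. Fourier* 31 (1981), no. 4, 57–88.

[FGW] B. Fuglede, A. Groot and J. Wiegerinck, Domains of existence for finely holomorphic functions, *Potential Anal.* 51 (2019), 469–481. Numbering follows arXiv:1706.02498.

[G] A. A. Gonchar, A local condition of single-valuedness of analytic functions, *Math. USSR-Sb.* 18 (1972), 151–167.

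[HN] W. Hansen and I. Netuka, On Evans' and Choquet's theorems for polar sets, arXiv:2002.08091.

[MS] S. Marmi and D. Sauzin, Quasianalytic monogenic solutions of a cohomological equation, arXiv:math/0101149.

[P] P. Pyrih, Finely holomorphic functions and quasi-analytic classes, *Potential Anal.* 3 (1994), 273–281.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[W] J. Wiegerinck, Pluripolar hulls and fine holomorphy, arXiv:2207.08172.
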